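\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}
\def\bM{\mathbb{M}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Entanglement and the spectra of a positive matrix and its partial traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A positive block matrix has three spectra: its own and those of its two partial traces. We show that, up to a local operation, these spectra detect all entanglement. Every entangled state can be converted, by local channels and shared randomness, into an entangled state which has a positive partial transpose and is determined, up to local unitaries, by its three spectra. In particular, eigenvalues can certify bound entanglement, which the Nielsen-Kempe majorisations never do, and this happens in all dimensions where entangled states with positive partial transpose exist. Deciding whether three spectra belong to a separable state is NP-hard, although up to a direct sum operation the two majorisations suffice.
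\end{abstract}

{\small\noindent AMS subject classification 2020: 15A42, 15A29, 81P40, 81P42.}

\section{Introduction and a key lemma}

A positive semi-definite matrix $H=[A_{s,t}]\in\bM_m\otimes\bM_n$, written in $m\times m$ complex blocks of size $n$, has two partial traces,
$$
\Delta_1(H)=[\Tr A_{s,t}]\in\bM_m,\qquad \Delta_2(H)=\sum_s A_{s,s}\in\bM_n .
$$
The eigenvalue lists of $H$, $\Delta_1(H)$ and $\Delta_2(H)$ are the {\it three spectra} of $H$, and two matrices with the same three spectra are {\it isospectral}. The matrix $H$ is a {\it state} if $\Tr H=1$. It is {\it separable} if it is a sum of tensor products of positive matrices, and {\it entangled} otherwise. It is {\it PPT} if its partial transpose $[A_{s,t}^T]$ is positive. Separable matrices are PPT. Entangled PPT states are {\it bound entangled}: no pure entanglement can be distilled from them \cite{Hor98}.

This article asks how much entanglement the three spectra can see. Nielsen and Kempe \cite{NK} proved that a separable matrix satisfies the majorisations
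\begin{equation}\label{NK}
\lambda(H)\prec\lambda(\Delta_1(H)),\qquad \lambda(H)\prec\lambda(\Delta_2(H)),
\end{equation}
where the shorter lists are completed with zeros. They asked which triples of spectra belong to separable states, and they looked for a PPT state violating \eqref{NK}. Hiroshima \cite{Hi} showed that there is none. For matrices with Hermitian blocks, Bourin and Lee \cite{BL} derived the majorisation by $\Delta_2(H)$ from a decomposition into isometric copies of this partial trace.

These results suggest that spectra are a weak tool. Entangled states may be isospectral to separable ones \cite{NK,VW}, and Hiroshima's theorem implies that neither \eqref{NK} nor its entropic consequences will detect a PPT state, whatever local operation is applied first. We will see that this weakness belongs to majorisation. After a suitable local operation, the three spectra detect {\it every} entangled state.

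Call $H$ {\it rigid} if each positive matrix isospectral to $H$ has the form $(U\otimes V)H(U\otimes V)^*$ with $U,V$ unitary. A rigid entangled matrix is isospectral to no separable matrix. Our key lemma produces many rigid matrices.

A {\it pattern} is a pair of injective maps $a:\cI\to\bZ$, $b:\cJ\to\bZ$ on finite sets. The pairs $(i,j)\in\cI\times\cJ$ are its {\it cells}, and the level sets of $(i,j)\mapsto a_i+b_j$ are its {\it classes}. Two cells of one class share neither a row nor a column. The pattern is {\it free} if the only real array on $\cI\times\cJ$ whose sums over all rows, all columns and all classes vanish is the zero array. The cells index the standard basis of $\bC^{\cI}\otimes\bC^{\cJ}$. A Hermitian matrix $H$ on this space is {\it adapted} if it is block diagonal along the classes and each block is a scalar matrix plus a Hermitian matrix of rank at most one. For $q>0$ we put
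$$
H_q=(D\otimes E)H(D\otimes E),\qquad D=\diag(q^{a_i/2}),\quad E=\diag(q^{b_j/2}).
$$
Clearly $H_q$ is separable, or PPT, exactly when $H$ is.

\begin{lemma}\label{key}
Let $H$ be positive definite and adapted to a free pattern. If $0<q<\lambda_{\min}(H)/\lambda_{\max}(H)$, then $H_q$ is rigid.
\end{lemma}

\begin{proof}
Let $K=\diag(a_i+b_j)$. On the class where $K=k$, the block of $H_q$ is $q^k$ times that of $H$. By the choice of $q$, its eigenvalues exceed those of all blocks with a larger $k$. Hence $H_q$ minimises $\Tr KX$ over its unitary orbit.

Let $H'$ be isospectral to $H_q$. After a congruence by some unitary $U\otimes V$, it has the same partial traces as $H_q$. As $\Tr KX$ depends only on the partial traces of $X$, the matrix $H'$ is a minimiser too. Differentiating along the orbit gives $KH'=H'K$. So $H'$ is block diagonal along the classes, and minimality forces its eigenvalues to be arranged in the order opposite to that of $K$. Thus corresponding blocks of $H'$ and $H_q$ have the same spectrum.

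The difference of the diagonals of $H'$ and $H_q$ now has zero sums over rows, columns and classes, so it vanishes. If a block of $H_q$ is $cI\pm vv^*$, that of $H'$ is $cI\pm ww^*$, and equality of the diagonals gives $w_{ij}=e^{\mathrm{i}\theta_{ij}}v_{ij}$ with real $\theta_{ij}$. Freeness means that the indicator functions of the rows, columns and classes span all real arrays. Hence $\theta_{ij}=\varphi_i+\psi_j+\chi_{ij}$ with $\chi$ constant on each class, and $\diag(e^{\mathrm{i}\varphi_i})\otimes\diag(e^{\mathrm{i}\psi_j})$ carries $H_q$ to $H'$.
\end{proof}

The first two paragraphs of this proof are classical in substance. They describe passive states \cite{Le}, that is, the equality case of the basic marginal inequalities of Klyachko \cite{Kl}. The idea that a saturated marginal inequality constrains a state is known as pinning \cite{Kl2}. Our task will be to store arbitrary entanglement in a free pattern.

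For such patterns the PPT condition is easy to test.

\begin{lemma}\label{ppt}
A positive matrix $H$ adapted to a free pattern is PPT provided that $|H_{ij,kl}|^2\le H_{il,il}H_{kj,kj}$ for any two cells $(i,j)$, $(k,l)$ of one class.
\end{lemma}

\begin{proof}
The partial transpose moves $H_{ij,kl}$ to the position $(il,kj)$, and here $a_i-b_l=a_k-b_j$. So it is block diagonal along the level sets of $a_i-b_j$. Suppose one of these contained three cells $(i_p,j_p)$, $p\in\bZ/3\bZ$. Then the array with $1$ at each $(i_p,j_{p+1})$ and $-1$ at each $(i_{p+1},j_p)$ would contradict freeness. Thus the blocks have size at most two, and the hypothesis says that they are positive.
\end{proof}

Three simple facts will be used repeatedly. First, the pinching $\cP$ along the classes is the average of the congruences by $(\diag(\omega^{a_i})\otimes\diag(\omega^{b_j}))^k$, $1\le k\le R$, where $\omega=e^{2\pi\mathrm{i}/R}$ and $R$ is large. In particular it preserves separability.

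Secondly, we may specify $a_i$ and $b_j$ as linear forms, with integer coefficients, in some indeterminates. If there are $L$ nonzero differences among the forms $a_i+b_j$, we assign values in $\{0,\ldots,L\}$ to the indeterminates one at a time. Each difference forbids at most one value of its last indeterminate, so distinct forms can be kept distinct.

Thirdly, if $H=\sum(x\otimes y)(x\otimes y)^*$, the sum running over a finite family of pairs $(x,y)$, then for real $c$,
\begin{align}
\sum|x_iy_j-c\,x_ky_l|^2&=H_{ij,ij}+c^2H_{kl,kl}-2c\,\mathrm{Re}\,H_{ij,kl},\label{id1}\\
\sum|x_i\bar y_l-c\,x_k\bar y_j|^2&=H_{il,il}+c^2H_{kj,kj}-2c\,\mathrm{Re}\,H_{ij,kl}.\label{id2}
\end{align}

Section 2 states the main theorem and treats the two questions of Nielsen and Kempe. Section 3 proves the main theorem. Section 4 returns to the decomposition of Bourin and Lee and discusses the scope of the results.

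\section{Local channels and partial traces}

A {\it channel} is a completely positive trace preserving map. By a {\it local channel} we mean a convex combination of tensor products $\Phi\otimes\Psi$ of channels. Two parties can perform it with shared randomness, without communication or postselection. It maps separable states to separable states.

\begin{theorem}\label{main}
Let $m,n\ge1$ and $\varepsilon>0$. There exist $M,N$ and a local channel $\Lambda:\bM_m\otimes\bM_n\to\bM_M\otimes\bM_N$ such that, for every state $\rho$,
\begin{enumerate}
\item[(a)] $\Lambda(\rho)$ is PPT and rigid;
\item[(b)] $\Lambda(\rho)$ is entangled if the trace norm distance from $\rho$ to the separable matrices is at least $\varepsilon$.
\end{enumerate}
\end{theorem}

This yields a spectral criterion which is both necessary and sufficient.

\begin{cor}\label{criterion}
A state $\rho$ is separable if and only if, for every local channel $\Lambda$, the three spectra of $\Lambda(\rho)$ are those of some separable state.
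\end{cor}

\begin{proof}
Necessity is clear. If $\rho$ is entangled, it has a positive distance $\varepsilon$ from the closed cone of separable matrices. The channel of Theorem \ref{main} then makes it rigid and entangled.
\end{proof}

In given dimensions the triples of spectra of separable states form a compact set. So it is enough to know the three spectra of $\Lambda(\rho)$ with some finite precision.

\subsection{Around Hiroshima's theorem}

By Hiroshima's theorem, all the states $\Lambda(\rho)$ of Theorem \ref{main} satisfy \eqref{NK}. Their spectra nevertheless certify bound entanglement. This phenomenon does not need large dimensions.

\begin{theorem}\label{small}
Let $m,n\ge2$. There is a PPT state in $\bM_m\otimes\bM_n$ which is isospectral to no separable state if and only if $mn>6$.
\end{theorem}

\begin{proof}
For $mn\le6$, all PPT states are separable \cite{Hor96}. For the converse, recall that a positive matrix is supported on the tensor product of the ranges of its partial traces. An example therefore remains one when zero rows and columns are added, and it suffices to treat $(m,n)=(2,4)$ and $(3,3)$. In each case we give an entangled PPT matrix $H$ adapted to a free pattern. For small $\eta>0$, the matrix $H+\eta I$ has the same properties, and Lemma \ref{key} applies to it.

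For $(2,4)$, take $a=(0,1)$ and $b=(0,1,2,3)$. Using classes and columns alternately, starting from the cell $(0,0)$, shows that the pattern is free. Let all entries of the block $i+j=k$ be equal to $c_k$, where $(c_0,\ldots,c_4)=(4,2,1,1,1)$. Since $c_k^2\le c_{k-1}c_{k+1}$, Lemma \ref{ppt} shows that $H$ is PPT. In a separable decomposition, \eqref{id1} would force $x_iy_j=z_{i+j}$ for each pair $(x,y)$. The sequence $(z_0,\ldots,z_4)$ is geometric if $x_0\ne0$, and is supported on its last term otherwise. In both cases $[\,|z_{i+j}|^2]_{i,j=0}^2$ is positive. Summing, $[c_{i+j}]_{i,j=0}^2$ would be positive, but its determinant is $-1$.

For $(3,3)$, take $a=(0,1,3)$ and $b=-a$. The only class with several cells is $\{(i,i)\}$, so the pattern is free. We use a well-known matrix, see \cite{St}. All entries of this block are $1$, and the diagonal entries at $(i,i+1)$ and $(i+1,i)$ are $2$ and $1/2$, with indices modulo $3$. It is PPT by Lemma \ref{ppt}. In a separable decomposition, \eqref{id1} would show that $z=x_iy_i$ does not depend on $i$, and \eqref{id2} with $c=2$ would give $|x_iy_{i+1}|=2|x_{i+1}y_i|$. Multiplying over $i$ yields $|z|^3=8|z|^3$. So $z=0$ for every pair $(x,y)$, which contradicts $H_{ii,ii}=1$.
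\end{proof}

\subsection{Around the marginal problem}

Klyachko \cite{Kl} described the triples of spectra of arbitrary states by linear inequalities, and recognising these triples is a problem in NP and in coNP \cite{BCMW}. Unless these two classes coincide, the question of Nielsen and Kempe on separable states has no such answer.

\begin{theorem}\label{hard}
It is NP-hard, under Turing reductions, to decide whether three lists of rational numbers are the three spectra of a separable state.
\end{theorem}

When the whole matrix is given, hardness is due to Gurvits \cite{Gu}. The link between separability and the cone used below appears in \cite{Yu}.

\begin{proof}
Let $\mathcal C\subset\bM_d$ be the convex cone generated by the matrices $uu^T$ with $u\in[0,\infty)^d$. Dickinson and Gijben \cite{DG} proved that weak membership in $\mathcal C$ is NP-hard. In particular, given a rational symmetric matrix $T$ and a rational $\delta>0$, it is NP-hard to assert correctly either that $T\notin\mathcal C$ or that $T$ is within Frobenius distance $\delta$ of $\mathcal C$. We may assume that $0\le T_{ij}\le1$ and $\delta\le1$.

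Let $\cI=\cJ$ consist of $1,\ldots,d$ and of two symbols $s,s'$ for each pair $s=(i,j)$ with $i<j$. Take indeterminates $\alpha_i,\beta_i,\xi_s$, and put $\gamma_s=\alpha_i+\beta_j$, $\gamma_{s'}=\alpha_j+\beta_i$ and
$$
a_i=2\alpha_i,\quad b_i=2\beta_i,\qquad a_p=\gamma_p+\xi_s,\quad b_p=\gamma_p-\xi_s\quad(p=s,s').
$$
Cells whose form involves some $\xi$ are alone in their class. Indeed, this is immediate when one $\xi$ occurs. The four cells involving $\xi_s-\xi_t$ are separated because $\gamma_{s'}-\gamma_s$ and $\gamma_{t'}-\gamma_t$ are linearly independent. The classes with several cells are thus
$$
\{(i,j),(s,s)\},\qquad\{(j,i),(s',s')\},\qquad\{(s,s'),(s',s)\}.
$$
Consider an array with vanishing sums. Row $s$, column $s$ and the third class force it to vanish at $(s,s)$, $(s,s')$ and $(s',s)$. Row $s'$ and the first two classes then give the remaining cells. So the pattern is free.

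Label the rows $s,s'$ by $i$, the columns $s,s'$ by $j$, and the other indices by themselves. Define an adapted matrix $H$ by letting all entries of a block be $T_{kl}$, where $(k,l)$ is the label of any of its cells. This is consistent since $T$ is symmetric. If $T=uu^T$, then $H=\cP(xx^*\otimes yy^*)$, where $x$ and $y$ have the entry $\sqrt{u_k}$ at each index labelled $k$. Hence $H$ is separable whenever $T\in\mathcal C$.

Put $\eta=\delta/(8d)$ and suppose that $H+\eta I=\sum(x\otimes y)(x\otimes y)^*$. By \eqref{id1} and \eqref{id2},
$$
\sum|x_iy_j-x_sy_s|^2=\sum|x_s\bar y_s-x_{s'}\bar y_{s'}|^2=\sum|x_{s'}y_{s'}-x_jy_i|^2=2\eta .
$$
The matrix $S_{ij}=\sum|x_iy_i||x_jy_j|$ lies in $\mathcal C$, and the triangle inequality gives
$$
0\le 2(T_{ij}+\eta-S_{ij})=\sum(|x_iy_j|-|x_jy_i|)^2\le18\eta .
$$
Thus $|T_{ij}-S_{ij}|\le8\eta$ for all $i,j$, and $T$ is within $\delta$ of $\mathcal C$.

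It therefore suffices to decide whether $H+\eta I$ is separable. Its eigenvalues lie in $[\eta,3]$. By Lemma \ref{key} with $q=\eta/4$, it is separable exactly when $(H+\eta I)_q$ is isospectral to a separable matrix. The blocks of $(H+\eta I)_q$ have explicit rational eigenvalues, its partial traces are diagonal, and the integers $a_i,b_j$ are polynomially bounded. So its three spectra, normalised by the trace, can be computed in polynomial time.
\end{proof}

Nielsen and Kempe showed that a triple of spectra satisfying \eqref{NK} need not belong to a separable state. This converse does hold up to a direct sum operation, the device used in \cite{BL}.

\begin{prop}\label{sums}
Let $H$ be a positive matrix of rank $r\ge1$. Then \eqref{NK} holds if and only if there is a separable matrix whose three spectra are, apart from zeros, those of $\oplus^rH$, $\oplus^r\Delta_1(H)$ and $\oplus^r\Delta_2(H)$.
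\end{prop}

\begin{proof}
Majorisation is unaffected when both lists are repeated the same number of times, which gives the ``if'' part. Conversely, let $\lambda_1,\ldots,\lambda_r$ be the nonzero eigenvalues of $H$. As in \cite[Theorem 2]{NK}, the Schur-Horn theorem provides unit vectors with $\sum\lambda_ku_ku_k^*=\Delta_1(H)$ and $\sum\lambda_kv_kv_k^*=\Delta_2(H)$. Let $(g_p)$ be an orthonormal basis indexed by $\bZ/r\bZ$. The $r^2$ product vectors
$$
z_{k,p}=(u_k\otimes g_p)\otimes(v_k\otimes g_{p+k})
$$
are orthonormal, since $(p,p+k)$ determines $(k,p)$. The separable matrix $\sum\lambda_kz_{k,p}z_{k,p}^*$ has the required eigenvalues, and its partial traces are $\Delta_1(H)\otimes I_r$ and $\Delta_2(H)\otimes I_r$.
\end{proof}

Such cyclic shifts were used in \cite{VW} for scalar partial traces. By Proposition \ref{sums}, a spectral criterion which is insensitive to repeating the three lists, and to adding zeros, can detect nothing beyond \eqref{NK}.

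\section{Proof of Theorem \ref{main}}

A state $\rho$ is determined by the numbers $\langle e\otimes f,\rho\,e\otimes f\rangle$. We will place finitely many of them on the diagonal of an adapted matrix. The other entries will force the moduli of the coordinates, in any separable decomposition, to obey triangle inequalities. The first step shows that these inequalities suffice to recover positive matrices.

\subsection{From triangle inequalities to positive matrices}

Let $\cE$ be a finite set of unit vectors in $\bC^m$. A {\it circuit} is a minimal subset $Z\subset\cE$ which is linearly dependent over $\bR$. For each circuit, fix nonzero real coefficients with $\sum_{e\in Z}c_ee=0$; they are unique up to a common factor. A function $u:\cE\to[0,\infty)$ is {\it polygonal} if, for each circuit, none of the numbers $|c_e|u_e$ exceeds the sum of the others.

\begin{lemma}\label{seminorm}
For every $\delta>0$ there exist a finite set $\cE$ of unit vectors in $\bC^m$ and Hermitian matrices $A_e\in\bM_m$ such that
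\begin{enumerate}
\item[(i)] $\|X-\sum_e\langle e,Xe\rangle A_e\|_\infty\le\delta\|X\|_\infty$ for all $X\in\bM_m$;
\item[(ii)] $\sum_eu_e^2A_e\ge0$ for every polygonal function $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A(e)=m((m+1)ee^*-I)$, let $de$ be the uniform probability on the unit sphere, and let $z$ be a standard complex Gaussian vector. Since $\mathbb E\|z\|^2=m$ and $\mathbb E\|z\|^4=m(m+1)$, every continuous function $g$, positively homogeneous of degree two, satisfies
\begin{equation}\label{gauss}
\int g(e)A(e)\,de=\mathbb E\,g(z)(zz^*-I).
\end{equation}
For $g(z)=\langle z,Xz\rangle$, the right side is $X$ by Wick's formula.

For $g=p^2$, where $p$ is a seminorm on the {\it real} space $\bC^m$, the right side is positive. To see this, fix a unit vector $h$ and write $z=w+\zeta h$ with $w\perp h$. For fixed $w$, the mean $\phi(r)$ of $p(w+re^{\mathrm{i}\theta}h)^2$ over $\theta$ is an even convex function of $r$, hence nondecreasing for $r\ge0$. Conditionally on $w$,
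$$
\mathbb E\,p(z)^2(|\zeta|^2-1)=\mathbb E\,(\phi(|\zeta|)-\phi(1))(|\zeta|^2-1)\ge0 .
$$
Averaging over $w$ shows that the quadratic form of \eqref{gauss} is nonnegative at $h$.

Normalise a nonzero seminorm $p$ to have maximum $1$ on the sphere. By the Hahn-Banach theorem it dominates the modulus of a real linear form of norm $1$, so $\int p^2\,de\ge1/(2m)$. With $A'(e)=A(e)+\frac\delta2I$ we get
$$
\int p(e)^2A'(e)\,de\ge\frac{\delta}{4m}I,\qquad
\Big\|X-\int\langle e,Xe\rangle A'(e)\,de\Big\|_\infty\le\frac\delta2\|X\|_\infty .
$$
For normalised $p$ and $\|X\|_\infty\le1$, the integrands are uniformly Lipschitz. Take a sufficiently fine Riemann sum, with weights $w_e$ and a set of nodes $\cE$ spanning $\bC^m$ over $\bR$, and put $A_e=w_eA'(e)$. Then (i) holds, and $\sum p(e)^2A_e\ge0$ for every real seminorm $p$.

It remains to extend a polygonal function $u$ to a seminorm. Set
$$
p(z)=\min\Big\{\sum|t_e|u_e\ :\ z=\sum t_ee,\ t_e\in\bR\Big\}.
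$$
This linear programme has an optimal solution with linearly independent support $B$. Let $z=e\in\cE$. If $e\in B$, the representation is the trivial one. Otherwise $B\cup\{e\}$ is a circuit, and the cost is at least $u_e$. Hence $p(e)=u_e$.
\end{proof}

Choose such families $(A_e)_{e\in\cE}$ for $\bC^m$ and $(B_f)_{f\in\cF}$ for $\bC^n$. For a state $\rho$, write $T_{ef}=\langle e\otimes f,\rho\,e\otimes f\rangle$. By (i), we may take $\delta$ so small that
\begin{equation}\label{close}
\Big\|\rho-\sum_{e,f}T_{ef}\,A_e\otimes B_f\Big\|_1<\varepsilon\qquad\text{for all states }\rho .
\end{equation}

\subsection{The pattern}

A {\it relation} is a subset $r$ of $\cE\times\cF$ of the form $Z\times\{f\}$ or $\{e\}\times Z$, where $Z$ is a circuit. A {\it term} is a triple $t=(r_t,e_t,f_t)$ with $r_t$ a relation and $(e_t,f_t)\in r_t$. It inherits a coefficient $c_t$ from the circuit. Let $\cI$ consist of $\cE$ and two symbols $t,t'$ for each term, and let $\cJ$ consist of $\cF$ and the same symbols. We {\it label} the rows $t,t'$ by $e_t$, the columns $t,t'$ by $f_t$, and the other indices by themselves.

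Take indeterminates $\alpha_e,\beta_f,\tau_r,\xi_t$, put $\gamma_t=\alpha_{e_t}+\beta_{f_t}$, and define
\begin{align*}
a_e&=\alpha_e,& a_t&=\tau_{r_t}+\xi_t,& a_{t'}&=\gamma_t-\tau_{r_t}+\xi_t,\\
b_f&=\beta_f,& b_t&=\tau_{r_t}-\xi_t,& b_{t'}&=\gamma_t-\tau_{r_t}-\xi_t .
\end{align*}

\begin{lemma}\label{pattern}
This pattern is free. Its classes are
\begin{align*}
C_{e,f}&=\{(e,f)\}\cup\{(t,t'),(t',t):(e_t,f_t)=(e,f)\},\\
C_r&=\{(t,t):r_t=r\},
\end{align*}
and single cells.
\end{lemma}

\begin{proof}
Sort the cells by the $\xi$-part of $a_i+b_j$. The part $\xi_t$ occurs at the cells $(t,f)$ and $(t',f)$, which are separated by the sign of $\tau_{r_t}$ and by $\beta_f$. The part $-\xi_t$ is similar. For $s\ne t$, the part $\xi_s-\xi_t$ occurs at four cells, with remaining parts
$$
\tau_{r_s}+\tau_{r_t},\quad \gamma_t+\tau_{r_s}-\tau_{r_t},\quad \gamma_s-\tau_{r_s}+\tau_{r_t},\quad \gamma_s+\gamma_t-\tau_{r_s}-\tau_{r_t}.
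$$
Only the middle two could coincide. That would force $r_s=r_t$ and $\gamma_s=\gamma_t$, hence $s=t$. Finally, the cells without $\xi$ are $(e,f)$, $(t,t')$, $(t',t)$, $(t,t)$, $(t',t')$, with forms
$$
\alpha_e+\beta_f,\quad\gamma_t,\quad\gamma_t,\quad2\tau_{r_t},\quad2\gamma_t-2\tau_{r_t}.
$$
The last form determines $t$. This gives the stated classes.

An array with vanishing sums is zero on the single cells. Column $t'$ and row $t'$ show that it is zero at $(t,t')$ and $(t',t)$. Then row $t$ gives the cell $(t,t)$, and the class $C_{e,f}$ gives the cell $(e,f)$.
\end{proof}

\subsection{Encoding the state}

Write $\Ad_F(X)=FXF^*$. Call a map {\it separable} if it is a finite sum of maps $\Ad_{F\otimes G}$. Let $F$ be the matrix with rows indexed by $\cI$ in which each row labelled $e$ equals $e^*$. Define $G$ from $\cJ$ in the same way.

Consider a relation $r=Z\times\{f\}$. Obtain $F_r,G_r$ from $F,G$ by replacing with zero all rows except the unprimed rows $t$ with $r_t=r$. Let $\Pi_r$ be the orthogonal projection onto the vectors $x$ supported on these indices with $\sum c_tx_t=0$. The circuit relation says that $\Pi_rF_r=F_r$, and we have $\Tr F_r^*F_r=|Z|$. Complete $L_1=|Z|^{-1/2}F_r$ to an orthonormal basis $(L_k)$ of the matrices $L$ with $\Pi_rL=L$. Then $\sum\Ad_{L_k}(X)=(\Tr X)\Pi_r$, so the map
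$$
\Gamma_r(X)=|Z|(\Tr X)\Pi_r-F_rXF_r^*
$$
is completely positive. Put $N_r=\Gamma_r\otimes\Ad_{G_r}$. For $r=\{e\}\times Z$, define $\Pi_r$ and $N_r$ by exchanging the two factors. We obtain a separable map
$$
\Theta_0=\cP\circ\Big(\Ad_{F\otimes G}+\sum_rN_r\Big).
$$

\begin{lemma}\label{encode}
For every state $\rho$, the matrix $H=\Theta_0(\rho)$ is adapted and PPT. If $H$ is separable, so is $\sum T_{ef}A_e\otimes B_f$.
\end{lemma}

\begin{proof}
The matrix $N_r(\rho)$ is supported on the square $Q_r$ of unprimed cells $(s,t)$ with $r_s=r_t=r$. These squares are disjoint and meet no class $C_{e,f}$. We therefore have the following description of $H$.
\begin{enumerate}
\item[(1)] The diagonal entry at a cell labelled $(e,f)$ is at least $T_{ef}$, with equality outside the squares.
\item[(2)] All entries of the block $C_{e,f}$ equal $T_{ef}$.
\item[(3)] For $r=Z\times\{f\}$, the compression to $Q_r$ is the pinching of
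$$
|Z|\,\Pi_r\otimes G_r\Delta_2(\rho)G_r^*=|Z|\,\langle f,\Delta_2(\rho)f\rangle\ \Pi_r\otimes\mathbf 1\mathbf 1^*,
$$
where $\mathbf 1$ is the indicator vector of the terms of $r$. The other relations are symmetric. In both cases the block $C_r$ is a multiple of $\Pi_r$.
\end{enumerate}
On the terms of $r$, the projection $\Pi_r$ is the identity minus a rank one projection. So $H$ is adapted. The condition of Lemma \ref{ppt} holds on $C_{e,f}$ by (1) and (2), since the four cells involved all have the label $(e,f)$. It holds on $C_r$ because the compression in (3) is separable. Hence $H$ is PPT.

Now suppose that $H=\sum(x\otimes y)(x\otimes y)^*$. Fix a pair $(x,y)$ and a term $t=(r,e,f)$. Apply \eqref{id1} and \eqref{id2}, with $c=1$, to the cells $(e,f)$ and $(t,t')$. By (1) and (2) both right sides vanish, so
$$
x_ey_f=x_ty_{t'},\qquad x_e\bar y_{t'}=x_t\bar y_f .
$$
Adding the moduli gives $(|x_e|-|x_t|)(|y_f|+|y_{t'}|)=0$. Thus $|x_t|=|x_e|$ if $y_f\ne0$. The cells $(e,f)$ and $(t',t)$ show in the same way that $|y_t|=|y_f|$ if $x_e\ne0$. Consequently
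\begin{equation}\label{copy}
|x_ty_t|=|x_e||y_f|\qquad\text{unless }x_e=y_f=0 .
\end{equation}
Moreover, the vector $(c_t)$ lies in the kernel of the block $C_r$, so
\begin{equation}\label{kernel}
\sum_{t:\,r_t=r}c_tx_ty_t=0 .
\end{equation}

Call $(x,y)$ {\it active} if $x$ does not vanish identically on $\cE$ and $y$ does not vanish identically on $\cF$. For an active pair, choose $f$ with $y_f\ne0$, and let $Z$ be any circuit of $\cE$. By \eqref{copy} and \eqref{kernel} for the relation $Z\times\{f\}$, the numbers $|c_e||x_e||y_f|$, $e\in Z$, are the moduli of complex numbers with sum zero. Hence $e\mapsto|x_e|$ is polygonal. By symmetry, so is $f\mapsto|y_f|$. Only the active pairs contribute to $T_{ef}=\sum|x_e|^2|y_f|^2$. Therefore
$$
\sum_{e,f}T_{ef}\,A_e\otimes B_f=\sum_{\text{active}}\Big(\sum_e|x_e|^2A_e\Big)\otimes\Big(\sum_f|y_f|^2B_f\Big),
$$
and all the factors are positive by Lemma \ref{seminorm}.
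\end{proof}

\subsection{End of the proof}

The states at distance at least $\varepsilon$ from the separable cone form a compact set. By Lemma \ref{encode} and \eqref{close}, its image under $\Theta_0$ contains no separable matrix. The same is then true for the separable map
$$
\Theta(X)=\Theta_0(X)+\eta(\Tr X)I
$$
if $\eta>0$ is small. Each $\Theta(\rho)$ is adapted, PPT and at least $\eta I$. We still have to apply the scaling of Lemma \ref{key} while preserving the trace.

Adding constants to $a$ and $b$, we may assume that $0\le a_i,b_j<P/2$ for some integer $P$. Replace $a_i$ by $P+a_i$ and $b_j$ by $2P+b_j$, and adjoin a new index $o$ to both $\cI$ and $\cJ$, with $a_o=b_o=0$. The old classes are unchanged and each new cell is alone in its class. So the enlarged pattern is free. From now on $\cP$ is its pinching.

Write $\Theta=\frac1R\sum_{k=1}^R\Ad_{F_k\otimes G_k}$. Let $D=\diag(q^{a_i/2})$ and $E=\diag(q^{b_j/2})$ on the old indices; both tend to $0$ with $q$. Define
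\begin{align*}
\phi_k(X)&=F_kXF_k^*\oplus\big(\Tr X-\Tr DF_kXF_k^*D\big),\\
\psi_k(Y)&=G_kYG_k^*\oplus\big(\Tr Y-\Tr EG_kYG_k^*E\big).
\end{align*}
For small $q$, all the $DF_k$ and $EG_k$ are contractions. Then $\Phi_k=\Ad_{D\oplus1}\circ\,\phi_k$ and $\Psi_k=\Ad_{E\oplus1}\circ\,\psi_k$ are channels, and
$$
\Lambda=\cP\circ\frac1R\sum_{k=1}^R\Phi_k\otimes\Psi_k
$$
is a local channel. We have $\Lambda(\rho)=\widetilde H_q$, where
$$
\widetilde H=\cP\Big(\frac1R\sum_{k=1}^R(\phi_k\otimes\psi_k)(\rho)\Big)
$$
is the direct sum of $\Theta(\rho)$ and of a positive diagonal matrix on the new cells. Thus $\widetilde H$ is adapted and PPT. It is entangled whenever its local compression $\Theta(\rho)$ is. This proves (b) and the first half of (a).

As $q\to0$, the entries on the new cells converge, uniformly in $\rho$, to $1$ and to the diagonal entries of
$$
\frac1R\sum_kF_k\Delta_1(\rho)F_k^*,\qquad\frac1R\sum_kG_k\Delta_2(\rho)G_k^* .
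$$
If one of these were zero, the diagonal of $\Theta(\rho)$ would vanish on a whole row or column of cells, contradicting $\Theta(\rho)\ge\eta I$. By compactness of the set of states, $\lambda_{\min}(\widetilde H)/\lambda_{\max}(\widetilde H)$ is bounded below by a positive constant, for all $\rho$ and all small $q$. Choose $q$ below this constant. By Lemma \ref{key}, every $\Lambda(\rho)$ is rigid. \qed

\section{Comments}

\subsection{Isometric copies of the partial trace}

For a positive matrix $H$ with $\beta\times\beta$ Hermitian blocks, $\beta$ a power of two, Bourin and Lee \cite{BL} write a direct sum $\oplus^pH$ as the average of $\beta$ isometric copies of $\oplus^p\Delta_2(H)$. They ask for a similar decomposition of PPT matrices. No such formula holds with a number of terms depending only on $\beta$, even for complex separable matrices and arbitrary weights.

\begin{prop}
For each $n$ there is a separable $H\in\bM_2\otimes\bM_n$ such that any identity
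$$
\oplus^pH=\sum_{k=1}^Nw_kV_k\big(\oplus^p\Delta_2(H)\big)V_k^*,
$$
with isometries $V_k$ and positive weights of sum one, has $N\ge n+1$.
\end{prop}

\begin{proof}
Identify $\bC^n$ with $\mathrm{Sym}^{n-1}\bC^2$, and let $H$ be the projection onto $\mathrm{Sym}^n\bC^2\subset\bC^2\otimes\bC^n$. By Schur's lemma, $H=(n+1)\int(zz^*)^{\otimes n}dz$, the integral being over the unit sphere of $\bC^2$. So $H$ is separable and $\Delta_2(H)=\frac{n+1}nI$.

In the stated identity, each projection $V_kV_k^*$ has rank $pn$ and lies below the projection $\oplus^pH$, of rank $p(n+1)$. The projections $Q_k=\oplus^pH-V_kV_k^*$ are thus nonzero, and $\sum w_kQ_k=\frac1{n+1}\oplus^pH$. Hence $w_k\le1/(n+1)$ for all $k$.
\end{proof}

\subsection{Scope of the criterion}

Corollary \ref{criterion} belongs with other results in which an incomplete test becomes complete once local processing is allowed, such as Buscemi's theorem \cite{Bu} on nonlocal games with quantum questions. Here only three lists of eigenvalues are retained. The local channel cannot be omitted, because of the isospectral pairs in \cite{NK,VW}.

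The criterion is a structural statement and does not give an efficient algorithm. The dimensions $M,N$ come from fine nets on spheres and grow as $\varepsilon\to0$, and Theorem \ref{hard} shows that the final spectral test is hard. We do not know whether, for fixed $m$ and $n$, a single local channel can reveal the entanglement of all entangled states at once.

\begin{thebibliography}{99}
{\small

\bibitem{BL} J.-C.\ Bourin and E.-Y.\ Lee, Decomposition and partial trace of positive matrices with Hermitian blocks, arXiv:1210.2922.

\bibitem{BCMW} P.\ B\"urgisser, M.\ Christandl, K.\ D.\ Mulmuley and M.\ Walter, Membership in moment polytopes is in NP and coNP, {\it SIAM J.\ Comput.} \textbf{46} (2017), 972--991.

\bibitem{Bu} F.\ Buscemi, All entangled quantum states are nonlocal, {\it Phys.\ Rev.\ Lett.} \textbf{108} (2012), 200401.

\bibitem{DG} P.\ J.\ C.\ Dickinson and L.\ Gijben, On the computational complexity of membership problems for the completely positive cone and its dual, {\it Comput.\ Optim.\ Appl.} \textbf{57} (2014), 403--415.

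\bibitem{Gu} L.\ Gurvits, Classical complexity and quantum entanglement, {\it J.\ Comput.\ System Sci.} \textbf{69} (2004), 448--484.

\bibitem{Hi} T.\ Hiroshima, Majorization criterion for distillability of a bipartite quantum state, {\it Phys.\ Rev.\ Lett.} \textbf{91} (2003), 057902.

\bibitem{Hor96} M.\ Horodecki, P.\ Horodecki and R.\ Horodecki, Separability of mixed states: necessary and sufficient conditions, {\it Phys.\ Lett.\ A} \textbf{223} (1996), 1--8.

\bibitem{Hor98} M.\ Horodecki, P.\ Horodecki and R.\ Horodecki, Mixed-state entanglement and distillation: is there a ``bound'' entanglement in nature?, {\it Phys.\ Rev.\ Lett.} \textbf{80} (1998), 5239--5242.

\bibitem{Kl} A.\ Klyachko, Quantum marginal problem and representations of the symmetric group, arXiv:quant-ph/0409113.

\bibitem{Kl2} A.\ Klyachko, The Pauli exclusion principle and beyond, arXiv:0904.2009.

\bibitem{Le} A.\ Lenard, Thermodynamical proof of the Gibbs formula for elementary quantum systems, {\it J.\ Stat.\ Phys.} \textbf{19} (1978), 575--586.

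\bibitem{NK} M.\ A.\ Nielsen and J.\ Kempe, Separable states are more disordered globally than locally, {\it Phys.\ Rev.\ Lett.} \textbf{86} (2001), 5184--5187.

\bibitem{St} E.\ St\o rmer, Decomposable positive maps on $C^*$-algebras, {\it Proc.\ Amer.\ Math.\ Soc.} \textbf{86} (1982), 402--404.

\bibitem{VW} K.\ G.\ H.\ Vollbrecht and M.\ M.\ Wolf, Conditional entropies and their relation to entanglement criteria, {\it J.\ Math.\ Phys.} \textbf{43} (2002), 4299--4306.

\bibitem{Yu} N.\ Yu, Separability of a mixture of Dicke states, {\it Phys.\ Rev.\ A} \textbf{94} (2016), 060101.

}
\end{thebibliography}

\end{document}
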